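# Removing one bridge at a time: a short proof of monotonicity for width-constrained polygon partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Iwama, Liao and Ahn proved that the least number of narrow pieces into which a simple polygon can be cut, using prescribed cut directions, does not increase on passing to a suitably convex subpolygon. We give a short proof by induction with a single local move. We also show that a hypothesis used in their proof, but omitted from their statement, is necessary. Finally, we give a self-contained proof of their Bang-type inequality for partitions of a planar convex body.

## 1. Statements and background

A *region* is a finite union of closed nondegenerate triangles. A *tile* is a nonempty region with connected interior. The *tiles of a region* are the closures of the components of its interior. We write $\omega_v(X)$ for the width of $X$ in direction $v$.

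Fix sets $U,W$ of unoriented directions, and let $W^\perp$ consist of the directions perpendicular to those in $W$. A *$U$-partition* of a simple polygon $P$ is a finite family of regions with disjoint interiors and union $P$, whose boundaries inside $\operatorname{int}P$ consist of segments with directions in $U$.

Let $\operatorname{opt}(P)$ be the least size of a $U$-partition into tiles, each having width at most 1 in some direction of $W$. It is $\infty$ if there is no such partition. Requiring the tiles to be simple polygons gives the same number, since a tile can absorb its holes without changing its widths or creating cuts.

A *chord* of $P$ is a segment with its ends on $\partial P$ and its other points in $\operatorname{int}P$. A partition is *guillotine* if it arises by repeatedly splitting a piece along a chord. Let $\operatorname{opt}_g(P)$ be the corresponding minimum over guillotine partitions.

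A simple polygon $Q\subseteq P$ is *$O$-convex in $P$* if it meets every chord of $P$ with direction in $O$ in a connected or empty set. We use only the following immediate consequence.

> $(*)$ Every segment in $\operatorname{int}P$ with direction in $O$ and both ends in $Q$ lies in $Q$.

The main theorem of Chung, Iwama, Liao and Ahn [5, Theorem 5] is the following.

**Theorem 1 (monotonicity).** *Let $Q\subseteq P$ be simple polygons.*

*(a) If $Q$ is $U$-convex in $P$, then $\operatorname{opt}_g(Q)\le\operatorname{opt}_g(P)$.*

*(b) If $Q$ is $W^\perp$-convex in $P$ and $|U|\ge2$, then $\operatorname{opt}(Q)\le\operatorname{opt}(P)$.*

The condition $|U|\ge2$ appears in the proof in [5] but not in its statement. For $|U|=1$ every partition is guillotine, so (a) applies when $Q$ is $U$-convex. Section 3 shows that $W^\perp$-convexity alone does not suffice in that case.

Their second result [5, Theorem 1] is a partition analogue of Bang's affine plank conjecture.

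**Theorem 2.** *Let $K=K_1\cup\dots\cup K_m$ be a planar convex body, where the $K_i$ are the closures of pairwise disjoint, nonempty, path-connected sets. Then for every nonempty $W$,*
$$\sum_{i=1}^m\ \inf_{v\in W}\frac{\omega_v(K_i)}{\omega_v(K)}\ \ge\ 1 .$$

This includes all partitions into closures of connected open sets, with no regularity assumption on their boundaries. The hypothesis makes explicit that pieces cannot pass through one another, as is implicit in [5]. If they could do so along sets of zero area, the statement would be the planar affine plank conjecture itself, which to my knowledge remains open (see [3]).

### Previous proofs

The proofs in [5] are the only ones I know. The follow-up [6] quotes the results. The related work [1] concerns pieces in unit squares, without restrictions on cut directions.

The difficult part is Theorem 1(b). Its proof in [5, §§5–6] takes ten lemmas and two corollaries. It builds a layered corridor from offset polygons, encodes reconnections in directed graphs, and assigns layers through the transitive reduction of an order on circular intervals. It then verifies connectivity, and controls widths by analysing turning points.

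Theorem 2 is obtained in [5] by adapting this machinery to make the pieces convex. The convex case is due to Akopyan and Karasev [2].

### What is new

- **A short proof of Theorem 1(b)** (Section 2). We keep the idea from [5] of reconnecting fragments along $\partial Q$, but treat only one innermost connection at a time, as in bigon removal on surfaces [7, §1.2]. No offset polygons, layers, interval orders, winding directions or turning points are needed.
- **A counterexample to (b) for $|U|=1$** (Section 3, which also proves the easy part (a)).
- **A proof of Theorem 2 without any reconnection** (Section 4). It uses a minimality argument on finite point sets and is independent of Sections 2 and 3.

We use only elementary plane topology and convexity, together with Blaschke's selection theorem in Section 4.

## 2. Proof of Theorem 1(b)

We may assume $m=\operatorname{opt}(P)<\infty$. Let $P_1,\dots,P_m$ be an optimal partition. For each $i$, choose an **open** strip $H_i\supseteq\operatorname{int}P_i$ of width 1, parallel to a direction in $W^\perp$.

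### Bridges

A *bridge* is a simple polygonal arc $\alpha\subset\operatorname{int}P$ that meets $Q$ exactly in its two ends. Together with one of the two arcs of $\partial Q$ between these ends, called its *base* $\beta$, it bounds a simple polygon $D$ with $D\cap Q=\beta$. We call $D$ its *pocket*.

Since $P$ is simple, $D\subseteq P$. The set $D\cup Q$ is a neighbourhood of every point of $\beta\setminus\alpha$.

The convexity hypothesis is used only in the next lemma.

**Lemma 3.** *If a strip parallel to a direction in $W^\perp$ contains a bridge, then it contains its pocket.*

*Proof.* As $\alpha$ is compact, we may assume the strip is closed. If it does not contain $D$, it misses some $z\in\operatorname{int}D$. The line through $z$ parallel to the strip misses $\alpha$. Following this line from $z$ in both directions, we therefore first reach $\partial D$ at two points of $\beta\setminus\alpha$. The segment between them lies in $\operatorname{int}(D\cup Q)\subseteq\operatorname{int}P$, has both ends in $Q$, and contains $z\notin Q$. This contradicts $(*)$. ∎

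### The invariant

Every small disc centred at a point of $Q$ meets $\operatorname{int}Q$ in a connected set. Hence:

> $(\dagger)$ If a region $R\subseteq Q$ contains a neighbourhood in $Q$ of a connected set $Z$, then one tile of $R$ contains such a neighbourhood, and the other tiles miss $Z$.

A *scheme* consists of a $U$-partition of $Q$ into regions $R_i\subseteq\operatorname{cl}H_i$ for $1\le i\le m$, possibly empty or disconnected, together with finitely many bridges. We say that $R_i$ has *colour* $i$. Each bridge also has a colour, and we require:

1. Bridges of different colours are disjoint.
2. A bridge of colour $i$ lies in $H_i$, and $R_i$ contains a neighbourhood in $Q$ of each of its ends.
3. The graph $G_i$, whose vertices are the tiles of $R_i$ and whose edges are the bridges of colour $i$, is connected or empty.

By condition 2 and $(\dagger)$, each end of a bridge lies in exactly one tile, so $G_i$ is well defined. It may have loops and multiple edges.

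**A scheme exists.** Put $R_i=\operatorname{cl}(\operatorname{int}P_i\cap\operatorname{int}Q)$. Join the interiors of every two tiles of $R_i$ by a simple polygonal path in $\operatorname{int}P_i$. Take the excursions of these paths outside $Q$, with their ends, as the bridges of colour $i$. Conditions 1 and 2 hold because the sets $\operatorname{int}P_i\subseteq H_i$ are open and disjoint. By $(\dagger)$, a path cannot change tiles while it stays in $Q$, which gives condition 3.

In a scheme with no bridges, each $R_i$ is empty or a single tile, so $\operatorname{opt}(Q)\le m$. The next lemma therefore finishes the proof.

### The move

**Lemma 4.** *If a scheme has a bridge, then there is a scheme with one bridge fewer.*

*Proof.* Choose a bridge $\alpha$ whose pocket $D$ has least area. Let $\beta$ be its base and $i$ its colour, and call the other colours *foreign*. We shall replace $\alpha$ by a thin band of colour $i$ along $\beta$.

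*The base is unobstructed.* By Lemma 3, $\beta\subset H_i$. Moreover, no foreign bridge has an end on $\beta$. Such a bridge would miss $\alpha$, so it would start into $\operatorname{int}D$ and stay there until it returned to $\beta$. Its pocket would then be smaller than $D$.

*Protect the foreign tiles.* Triangulate $Q$ so that every tile is a union of triangles. Make the triangulation so fine that each triangle meeting $\beta$ lies in $H_i$ and contains no end of a foreign bridge.

For a foreign tile $T$, draw the dual graph of its triangulation through the centroids and the midpoints of shared edges. This is a connected subset of $\operatorname{int}T$. Let the *core* of $T$ be the union of this graph and the triangles of $T$ that miss $\beta$. The core is compact, misses $\beta$, and meets $\operatorname{int}T$ in a connected set. It contains $T\setminus H_i$ and a neighbourhood in $Q$ of every bridge end in $T$.

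*Recolour.* Take a grid of parallelograms with sides in two directions of $U$. Make it so fine that the union $N$ of the closed cells meeting $\beta$ misses all cores. Since $\beta\subset\operatorname{int}N$, by $(\dagger)$ one tile $B$ of $\operatorname{cl}(\operatorname{int}N\cap\operatorname{int}Q)$ contains a neighbourhood of $\beta$ in $Q$.

For each foreign tile $T$, one component of $(\operatorname{int}T)\setminus B$ contains the part of the core in $\operatorname{int}T$. Replace $T$ by the closure of this component, which contains the whole core. Add the closure of the rest of $T$ to $R_i$. Now $B\subseteq R_i$.

*Check.* All new boundaries lie on grid lines, so we still have a $U$-partition. Everything recoloured lies outside the cores, and hence in $H_i$. Each foreign tile is still one tile with the same bridge ends. Thus conditions 1 and 2 persist, and the foreign graphs are unchanged.

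Every recoloured component of $(\operatorname{int}T)\setminus B$ borders $B$ along a segment, because finitely many points cannot separate the connected open set $\operatorname{int}T$. So everything recoloured belongs to the new tile of $R_i$ that contains $B$. That tile also contains the old tiles at the two ends of $\alpha$.

Hence $G_i$ changes only by an identification of vertices, which turns $\alpha$ into a loop. Delete $\alpha$. ∎

This proves Theorem 1(b).

## 3. Guillotine partitions and a single cut direction

**Proof of Theorem 1(a).** Assume $(*)$ for $O=U$. We show by induction on $m$ that a feasible guillotine partition of $P$ into $m$ pieces yields one of $Q$ into at most $m$ pieces. The case $m=1$ is trivial. Otherwise, let the first chord $c$ split $P$ into $P'$ and $P''$.

If $c$ misses $\operatorname{int}Q$, then $Q$ lies in $P'$ or $P''$, and induction applies.

Otherwise, take any $p,q\in c\cap\operatorname{int}Q$. By $(*)$, all sufficiently small translates of the segment $pq$ lie in $Q$, so $pq\subset\operatorname{int}Q$. Thus $c\cap\operatorname{int}Q$ is an interval. Its closure is a chord that splits $Q$ into simple polygons $Q'\subseteq P'$ and $Q''\subseteq P''$. Both pairs inherit $(*)$, since $Q'\cap\operatorname{int}P'=Q\cap\operatorname{int}P'$, and likewise for $Q''$. Apply induction to both. ∎

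**Proposition 5.** *Theorem 1(b) fails for $|U|=1$.*

*Proof.* Scale so that the permitted width is 10. Let $W$ consist of the two axis directions, and let $U$ consist of the direction of the line $x+y=0$. Let $Q$ have the vertices
$$(0,0),\ (0,-6),\ (20,-6),\ (1,-5),\ (1,20),\ (-7,6),\ (-2,1),\ (-20,0)$$
in this order. Let $P$ be the union of $Q$ and the triangle with vertices $(0,0),(-4,0),(0,-4)$. An axis-parallel chord of $P$ can meet $P\setminus Q$ only in an initial interval starting on the hypotenuse. So $Q$ is $W^\perp$-convex in $P$.

The chord of $P$ on $x+y=-2$ splits it into a piece with $-6\le y\le1$ and a piece with $-7\le x\le1$. Hence $\operatorname{opt}(P)\le2$.

Consider $a=(-20,0)$, $b=(20,-6)$ and $t=(1,20)$ in $Q$. No feasible tile contains $t$ together with $a$ or $b$, since both of its widths would exceed 10.

Suppose a tile contains $a$ and $b$. Its interior meets the chord of $Q$ that runs up and to the left from $(-\tfrac12,0)$ along $x+y=-\tfrac12$, because this chord separates $a$ from $b$. All cuts are parallel to this chord, so the tile contains the whole chord. The chord's upper end has $y>6$. The tile therefore has horizontal width 40 and vertical width greater than 12, and is infeasible.

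So $a,b,t$ lie in different tiles, and $\operatorname{opt}(Q)\ge3$. ∎

## 4. Proof of Theorem 2

Say that two sets $X,Y$ *cross* if a segment with both ends in $X\setminus Y$ meets a segment with both ends in $Y\setminus X$.

We shrink the convex hulls of the pieces to a convex partition. Shrinking non-crossing covers in this way is a classical idea of L. Fejes Tóth [8] and of Bambah and Rogers [4]. Lemma 7 is a finite version that avoids any analysis of boundary curves. Lemma 6 is folklore.

**Lemma 6.** *The closed convex hulls $A,B$ of disjoint, bounded, path-connected planar sets $A_0,B_0$ do not cross.*

*Proof.* Suppose that $aa'$ and $bb'$ meet at $o$, where $a,a'\in A\setminus B$ and $b,b'\in B\setminus A$. Then $o\in A\cap B$. The lines $\ell\supset aa'$ and $\ell'\supset bb'$ are distinct. Otherwise $a$ and one of $b,b'$ would lie on the same ray from $o$, and the nearer of the two would be in $A\cap B$. Consequently the sets
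$$F=A_0\cup\big((A\cup\ell)\setminus B\big),\qquad G=B_0\cup\big((B\cup\ell')\setminus A\big)$$
are disjoint.

An open half-plane containing $a$ and missing $B$ must meet $A_0$. So a segment in $A\setminus B$ joins $a$ to $A_0$, and the same holds for $a'$. Thus $F$ contains a path from $a$ to $a'$. It also contains the rays of $\ell$ from $a$ and $a'$ pointing away from $o$. The same holds for $G$, $b$, $b'$ and $\ell'$.

In a large disc about $o$ we obtain two disjoint paths joining alternating pairs of boundary points. This is impossible. ∎

Let $S$ be a finite planar set with no three points collinear. Call $X\subseteq S$ *$S$-convex* if $X=S\cap\operatorname{conv}X$.

**Lemma 7.** *Any cover of $S$ by pairwise non-crossing $S$-convex sets $X_1,\dots,X_m$ can be shrunk to a cover by sets, possibly empty, whose convex hulls are pairwise disjoint.*

*Proof.* Shrink the sets as far as possible while keeping the hypotheses. For $p\in X$, let $C_p(X)$ be the convex cone with apex $p$ generated by $X$. It is the whole plane unless $p$ is a vertex of $\operatorname{conv}X$. If $p$ is a vertex, the cone determines the neighbouring vertices, by general position.

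*Claim: all sets containing a given point $p$ have the same cone at $p$.*

Choose an inclusion-maximal cone $C$ among these cones, and delete $p$ from every set whose cone is not $C$. The point $p$ is a vertex of each such set, so we still have a cover by $S$-convex sets. By minimality, it suffices to show that no crossing appears.

A new crossing must involve a set $X$ that lost $p$ and a set $Y$ that kept it. Here $X,Y$ denote the sets before the deletion. The crossing consists of segments $pc$ and $aa'$ with $c\in Y\setminus X$ and $a,a'\in X\setminus Y$. In particular, $c\in C_p(X)$.

By maximality of $C=C_p(Y)$, some $y\in Y$ lies outside $C_p(X)$. The triangle $pcy$ contains neither $a$ nor $a'$, since $Y$ is $S$-convex. So $aa'$, which crosses $pc$, also crosses $py$ or $cy$. In the first case $y\in C_p(X)$. In the second, $X$ and $Y$ crossed already. Both are contradictions, which proves the claim.

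Now suppose that the hulls of $X_i$ and $X_j$ meet, where $i\ne j$. Some vertex of one lies in the other, since otherwise two intersecting edges would form a crossing. By the claim, it is a vertex of both hulls and has the same neighbours in both. Walking around the boundary gives $X_i=X_j$. We could then replace $X_j$ by $\varnothing$, contradicting minimality. ∎

For a nonempty compact convex set $C$, let $r(C)$ be the largest $\lambda\ge0$ such that $C$ contains a translate of $\lambda K$. Clearly $r(C)\le\omega_v(C)/\omega_v(K)$ for all $v$. The next lemma and its argument are due to Akopyan and Karasev [2]. We include the proof for completeness.

**Lemma 8.** *If convex bodies $D_1,\dots,D_m$ with disjoint interiors have union $K$, then $\sum_i r(D_i)\ge1$.*

*Proof.* We use induction on $m$, the case $m=1$ being trivial.

First extend the partition to the plane. The boundaries between the pieces form finitely many segments. At each point of $\partial K$ where such segments end, in turn, prolong one of them outwards until it meets an earlier prolongation, or to infinity.

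The plane graph formed by the segments and prolongations has no angle greater than $\pi$, so its faces are convex. Each prolongation starts on $\partial K$, so every part into which the exterior of $K$ is divided still borders an arc of $\partial K$. Hence every face meets $\operatorname{int}K$. This intersection is convex, so it is the interior of a single $D_i$. The closed faces therefore form a convex partition $V_1,\dots,V_m$ of the plane with $V_i\cap K=D_i$.

Let $e$ be normal to a line separating $V_1$ from $V_2$, and put $D_i(t)=K\cap(V_i+te)$. The values of $t$ for which all $D_i(t)$ have interior points form a bounded open interval $I$ containing $0$. For $s,t\in\operatorname{cl}I$ and $0\le\lambda\le1$,
$$\varnothing\ne\lambda D_i(s)+(1-\lambda)D_i(t)\subseteq D_i\big(\lambda s+(1-\lambda)t\big).$$
So $f(t)=\sum_i r(D_i(t))$ is concave on $\operatorname{cl}I$. At either end of $I$, fewer than $m$ pieces have interior points, and these pieces cover $K$. By induction, $f\ge1$ at both ends. Hence $f(0)\ge1$. ∎

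**Proof of Theorem 2.** The sets $C_i=\operatorname{conv}K_i$ cover $K$, and by Lemma 6 no two of them cross. Choose finite sets $S_1\subset S_2\subset\dots\subset K$ with no three points collinear and with union dense in $K$.

Apply Lemma 7 to the sets $S_n\cap C_i$. We obtain pairwise disjoint compact convex sets $D_i^n\subseteq C_i$ that cover $S_n$. By Blaschke's selection theorem, pass to a subsequence along which each $D_i^n$ either is always empty or converges to a compact convex set $D_i\subseteq C_i$.

The limits cover $K$. Their interiors are disjoint, since an interior point of $D_i$ lies in $D_i^n$ for all large $n$. The limits with nonempty interior still cover $K$. Summing over these and using Lemma 8, we get
$$1\ \le\ \sum_i r(D_i)\ \le\ \sum_{i=1}^m r(C_i)\ \le\ \sum_{i=1}^m\inf_{v\in W}\frac{\omega_v(K_i)}{\omega_v(K)}.\qquad∎$$

## References

1. A. Aamand, M. Abrahamsen, R. Browne, M. Goswami, P. N. Kasthurirangan, L. Kleist, J. S. B. Mitchell, V. Polishchuk and J. Stade, *Covering and partitioning complex objects with small pieces*, arXiv:2603.23216 (2026).
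2. A. Akopyan and R. Karasev, *Kadets-type theorems for partitions of a convex body*, Discrete Comput. Geom. 48 (2012); arXiv:1106.5635.
3. E. Bakaev and A. Yehudayoff, *A note on the affine plank conjecture*, arXiv:2602.20290 (2026).
4. R. P. Bambah and C. A. Rogers, *Covering the plane with convex sets*, J. London Math. Soc. 27 (1952).
5. J. Chung, K. Iwama, C.-S. Liao and H.-K. Ahn, *Minimum partition of polygons under width and cut constraints*, ISAAC 2025, LIPIcs 359, Article 22; arXiv:2509.09981. Numbering refers to the arXiv version.
6. J. Chung, *Orthogonal strip partitioning of polygons: lattice-theoretic algorithms and lower bounds*, SWAT 2026, LIPIcs 370, Article 14; arXiv:2604.15247.
7. B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
8. L. Fejes Tóth, *Some packing and covering theorems*, Acta Sci. Math. (Szeged) 12A (1950).
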